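# Sliding-window clustering by pairing and coin flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff, Zhong and Zhou showed that $k\,\varepsilon^{-\max(4,z+2)}\cdot\mathrm{polylog}$ stored points suffice for a $(1+\varepsilon)$-approximation to Euclidean $(k,z)$-clustering on a sliding window. We give a short proof whose only external ingredient is Hoeffding's inequality. The algorithm greedily pairs nearby points of equal weight and keeps one point of each pair at random, with doubled weight. It needs no approximate clustering, offline coreset theorem or dimension reduction. A short addendum improves the exponent to $z+2$, which gives $k\varepsilon^{-3}\cdot\mathrm{polylog}$ points for $k$-median.

## 1. Introduction

Fix a real $z\ge1$. We write $A\lesssim B$ if $A\le c_zB$ for a constant $c_z$ depending only on $z$. A *center set* is a nonempty $C\subset\mathbb R^d$ with $|C|\le k$. For a weighted point set $S$, put
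$$f_C(x)=\operatorname{dist}(x,C)^z,\qquad \operatorname{cost}(S,C)=\sum_{x\in S}\operatorname{weight}(x)\,f_C(x).$$
The $(k,z)$-clustering problem is to minimize this cost over $C$. An *$\varepsilon$-coreset* of $S$ is a weighted subset whose cost is within a factor $1\pm\varepsilon$ of $\operatorname{cost}(S,C)$ for every $C$.

The input is a fixed stream $x_1,\dots,x_n\in[\Delta]^d$ of points of weight 1, where $n\ge2$. Points with different timestamps count as different items. The *window* of length $W$ at time $t$ consists of the $x_i$ with $t-W<i\le t$.

**Theorem 1.** *Let $\varepsilon,\delta\in(0,1)$ and $p=\max(4,z+2)$. There is a one-pass algorithm that never stores more than*
$$O_z\!\Big(\frac{k}{\varepsilon^{p}}\cdot\log^{p+3}n\cdot\log(2d\Delta)\cdot\log\frac n{\varepsilon\delta}\Big)$$
*input points, each with a timestamp and a weight. With probability at least $1-\delta$, at all times and for all window lengths, the stored points in the window form an $\varepsilon$-coreset of the window. Consequently, within the same bound one can output a $(1+\varepsilon)$-approximate $(k,z)$-clustering of the window.*

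Since $\varepsilon^p=\min(\varepsilon^4,\varepsilon^{2+z})$, taking $\delta=1/\mathrm{poly}(n)$ gives the main theorem of Woodruff, Zhong and Zhou [WZZ, Theorem 1.1], together with its coreset form. They also treat $z$ as a constant. Their notation $\operatorname{polylog}(n\Delta/\varepsilon)$ suppresses $\log d$: their first subroutine already uses $O_z(k\log^3(nd\Delta))$ words. Section 7 shows that coresets cannot avoid some dependence on $d$.

### Previous work

Constant-factor sliding-window algorithms in $\mathrm{poly}(k,\log(n\Delta))$ space were given in [BLLM, BELVZ]. The algorithm of [EMMZ] achieves $1+\varepsilon$, with a large polynomial dependence on $d$ or $1/\varepsilon$. To my knowledge, [WZZ] has the best bound linear in $k$, and theirs is the only proof of it. Besides merge-and-reduce, that proof uses:

1. the analysis of Meyerson's online bicriteria algorithm from [BELVZ];
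2. the ring-and-group sampling theorem of [CSS], in a modified form that requires reopening its proof;
3. the approximate centroid sets of [CSS];
4. the terminal embedding theorem of [NN].

Later work on fair clustering in sliding windows [CJYZZ] keeps the Meyerson-and-rings design. Recent insertion-only algorithms [WWXZ] use offline coreset theorems as black boxes. Offline, sensitivity sampling is a simpler algorithm than group sampling, but its optimal analysis is a substantial chaining argument [BCPSS]. The optimal offline coreset size is now known to be $\widetilde\Theta(\min\{k\varepsilon^{-z-2},\,k^{(2z+2)/(z+2)}\varepsilon^{-2}\})$ [CLSS, HLW, HHLX].

### What is new

We prove Theorem 1 without any of items 1–4. The new ingredient is a three-rule deterministic pairing (Lemma 1). For every window at once, the pairs inside the window are short, and the pairs cut by its boundary carry almost none of its cost. The error from the inside pairs is a sum of random signs, which a single union bound controls. The $k\varepsilon^{-3}$ sliding-window bound for $k$-median in Section 7 also appears to be new.

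Several ideas are borrowed, and are proved here in the form we need.

- Halving along a matching comes from discrepancy theory [MWW, Ph, KL].
- Doubling a radius while keeping nearby support points is familiar from streaming $k$-center with outliers [MK].
- Our net uses the perceptron argument, as in [Zh]. Related greedy nets appear in [CLSSS], and working from the nearest input point is as in [NN].
- Treating far points separately, and reducing variance by taking differences, parallel [CSS].
- Merge-and-reduce is from [BS]. Its use with suffix-preserving summaries is from [BDM+, WZZ].

The one result we quote is Hoeffding's inequality [Ho], combined with a union bound. Let $\sigma_j$ be independent uniform signs, and let $\mathcal B$ be a fixed finite set of real vectors. With probability at least $1-\beta$,
$$\Big(\sum_j\sigma_jb_j\Big)^2\le 2\ln\frac{2|\mathcal B|}{\beta}\cdot\sum_jb_j^2\qquad\text{for all }b\in\mathcal B.\tag{H}$$

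## 2. The algorithm

The algorithm has an accuracy parameter $\eta\in(0,1/4]$, which we will set to $\Theta_z(\varepsilon/\log n)$. Put
$$L=\ln\frac n{\eta\delta},\qquad q=\lceil\eta^{-p}L\rceil .$$

**Pairing.** Let $P$ be a time-ordered list of stream points of equal weight. Scan $P$ from newest to oldest, in phases with radii $r=0,1,2,4,8,\dots$. Each phase starts with an empty set $A$ of *anchors* and an empty set $U$ of *waiting points*. It ends as soon as $|A|=2kq$. Each scanned point $x$ is handled as follows.

1. If fewer than $q$ points of $A$ are within distance $r$ of $x$, add $x$ to $A$.
2. Otherwise, if some $y\in U$ is within distance $2r$ of $x$, pair $x$ with $y$ and remove $y$ from $U$.
3. Otherwise, add $x$ to $U$.

**Halve($P$).** Compute the pairing. Independently for each pair, delete a uniformly random member and double the weight of the other. Unpaired points are unchanged.

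**Streaming.** A *dyadic interval* is a set $\{i2^j+1,\dots,(i+1)2^j\}$ with integers $i,j\ge0$. When $x_t$ arrives, store it with weight 1. Then *process* each dyadic interval $I$ that ends at $t$, shortest first. To process $I$, split the stored points with timestamps in $I$ into classes of equal weight, and then apply Halve once to each of these classes.

## 3. The pairing is good for every suffix

In Sections 3 and 5 we normalize the common weight of $P$ to 1. A *suffix* of $P$ consists of its points from some timestamp onward. A suffix *cuts* a pair if it contains exactly one member of the pair.

**Lemma 1.** *At most $m:=4kq\log_2(8d\Delta)$ points of $P$ are unpaired. For every nonempty suffix $S$ there is an $r\ge0$ such that, for every center set $C$ and with $F=\operatorname{cost}(S,C)$:*

*(a) every pair inside $S$ has length at most $2r$, and $kq\,r^z\le4^zF$;*

*(b) the points of $S$ that belong to cut pairs have total cost $\lesssim F/q$.*

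*Proof.* At any moment, the points of $U$ are more than $2r$ apart, and each has at least $q$ anchors within distance $r$. These sets of anchors are therefore disjoint, so $|U|\le2k$. Thus each phase leaves at most $2kq+2k\le4kq$ points unpaired. A phase with $r\ge\sqrt d\,\Delta$ never acquires more than $q$ anchors, so it is the last. Hence there are at most $\log_2(8d\Delta)$ phases.

The scan visits $S$ first. Let $r,A,U$ be the values just after the oldest point of $S$ is handled, before any new phase begins.

(a) The pairs inside $S$ have already been formed, so they have length at most $2r$. Suppose $r>0$. The previous phase produced $2kq$ anchors, all in $S$. Its radius $r'$ was $r/2$, or $0$ if $r=1$. Any two grid points in a closed ball of radius $r/4$ are within distance $r'$ of each other (for $r=1$ they coincide). By rule 1, such a ball contains at most $q$ of those anchors. So at least $kq$ of them are farther than $r/4$ from $C$, and $F\ge kq(r/4)^z$.

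(b) A point $y\in S$ whose partner has not yet been scanned lies in $U$. Each anchor $a$ within distance $r$ of $y$ gives $f_C(y)\le2^z(f_C(a)+r^z)$. Average this over $q$ such anchors and sum over $y\in U$. The anchor sets are disjoint subsets of $S$, so by (a),
$$\operatorname{cost}(U,C)\le2^z\big(F/q+2k\,r^z\big)\lesssim F/q.\qquad\blacksquare$$

## 4. There are few essentially different center sets

**Lemma 2.** *Let $Q$ be a nonempty list of at most $n$ points of $\mathbb R^d$. Let $0<\alpha\le1/4$ and $R\ge1$, and put*
$$u_C(x)=\min(\operatorname{dist}(x,C),R),\qquad g_C(x)=u_C(x)^z .$$
*There is a family $\mathcal N$ of center sets with $\ln|\mathcal N|\lesssim k\alpha^{-2}\ln(nR/\alpha)$ such that every center set $C$ has a $C'\in\mathcal N$ with*
$$|g_{C'}(x)-g_C(x)|\lesssim\alpha\,\big(g_C(x)+1/n\big)\qquad\text{for all }x\in Q.$$

*Proof.* We give each single center $c$ a short label. Let $o$ be a point of $Q$ nearest to $c$, and write $c=o+\rho_0v$ with $\rho_0\ge0$ and $\|v\|=1$.

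*Round the distance.* Let $\rho$ be $\min(\rho_0,R)$ rounded down to a multiple of $\alpha/n$. Slide $c$ toward $o$ until it reaches $\tilde c=o+\rho v$. The point $o$ remains nearest throughout. The part of the slide beyond distance $R$ does not change $u_c$ on $Q$, and the rest has length at most $\alpha/n$. So on $Q$,
$$|u_{\tilde c}-u_c|\le\alpha/n\qquad\text{and}\qquad\rho\le u_c.\tag{1}$$

*Round the direction.* Let $E$ be the set of unit vectors $\pm(x-o)/\|x-o\|$, over $x\in Q$ with $\|x-o\|>0$. Start with $w=0$. While some $e\in E$ has $\langle v-w,e\rangle>\alpha$, add $\alpha e$ to $w$. Each step decreases $\|v-w\|^2$ by $2\alpha\langle v-w,e\rangle-\alpha^2>\alpha^2$, so there are at most $\alpha^{-2}$ steps. At the end,
$$|\langle v-w,\,x-o\rangle|\le\alpha\|x-o\|\qquad\text{for all }x\in Q.\tag{2}$$

The label of $c$ is $(o,\rho,w)$. There are at most $n\,(1+nR/\alpha)\,(2n)^{1/\alpha^2}$ labels. For each label that occurs, fix one center with that label and call its rounded version the *representative*. Let $\mathcal N$ consist of all center sets made of representatives. It has the required size.

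Let $c'=o+\rho v'$ be the representative for $c$. For $x\in Q$, put $\lambda=\|x-\tilde c\|$ and $\mu=\|x-c'\|$. Since $\mu\ge\rho$, we have $\|x-o\|\le\lambda+\rho\le\lambda+\mu$. Applying (2) to both $v$ and $v'$ gives
$$|\lambda^2-\mu^2|=2\rho\,|\langle v-v',x-o\rangle|\le4\alpha\rho\,(\lambda+\mu).$$
Thus $|\lambda-\mu|\le4\alpha\rho$. By (1), $u_{c'}+1/n$ is within a factor $1\pm4\alpha$ of $u_c+1/n$ on $Q$.

This relation is preserved under taking minima. Replacing each center of $C$ by its representative therefore gives $|u_{C'}-u_C|\le4\alpha(u_C+1/n)$. By the mean value theorem,
$$|g_{C'}-g_C|\lesssim\alpha(u_C+1/n)^z\lesssim\alpha(g_C+1/n).\qquad\blacksquare$$

## 5. Halving preserves every suffix

**Lemma 3.** *There is a $K\ge1$, depending only on $z$, such that the following holds with probability at least $1-\delta/n^3$. For every suffix $S$ of $P$ and every center set $C$, Halve($P$) changes $\operatorname{cost}(S,C)$ by at most $K\eta\operatorname{cost}(S,C)$.*

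*Proof.* It suffices to treat one nonempty suffix $S$ with failure probability $\delta/n^4$. Take $r$ from Lemma 1, and write $F=\operatorname{cost}(S,C)$.

Every paired point changes weight by $\pm1$. By Lemma 1(b), the cut pairs change the cost by $\lesssim F/q\le\eta F$, whatever the coins do.

Let $(y_j,y_j')$ be the pairs inside $S$, and let $Q$ be the list of their members. For a function $g$ on $Q$, define
$$D(g)=\sum_j\sigma_j\big(g(y_j)-g(y'_j)\big),$$
where $\sigma_j=1$ if $y_j$ survives and $\sigma_j=-1$ otherwise. The inside pairs change the cost by exactly $D(f_C)$. This is zero if $Q$ is empty or $r=0$. Otherwise, rescale space so that $2r=1$. By Lemma 1(a), all inside pairs now have length at most 1, and
$$1\le kq\lesssim F\qquad\text{for every }C.\tag{3}$$

Apply Lemma 2 with $\alpha=\eta$ and $R=1/\eta$. The family $\mathcal N$ does not depend on the signs. Given $C$, take the corresponding $C'\in\mathcal N$ and write
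$$D(f_C)=D(f_C-g_C)+D(g_C-g_{C'})+D(g_{C'}).$$
We show that each term is $\lesssim\eta F$ in absolute value.

*Truncation.* Consider a pair whose members are at distances $\lambda\ge\mu$ from $C$, so that $\lambda-\mu\le1$. If $\lambda\le1/\eta$, the pair contributes nothing to $D(f_C-g_C)$. Otherwise its contribution has absolute value at most $\lambda^z-\mu^z\le z\lambda^{z-1}\le z\eta\lambda^z$. Summing over the pairs gives $|D(f_C-g_C)|\le z\eta F$.

*Rounding.* By Lemma 2 and (3),
$$|D(g_C-g_{C'})|\le\sum_{x\in Q}|g_C(x)-g_{C'}(x)|\lesssim\eta(F+1)\lesssim\eta F.$$
This also shows that $\sum_{x\in Q}g_{C'}(x)\lesssim F$.

*Random signs.* Let $\lambda\ge\mu$ now be the two values of $u_{C'}$ on a pair. Then $\lambda-\mu\le1$ and $\lambda\le1/\eta$. We claim that
$$(\lambda^z-\mu^z)^2\le z^2\eta^{4-p}\lambda^z .$$
If $\lambda\le1$, the left side is at most $\lambda^{2z}\le\lambda^z$. If $\lambda>1$, it is at most $z^2\lambda^{z-2}\lambda^z$, and $\lambda^{z-2}\le\lambda^{p-4}\le\eta^{4-p}$. This proves the claim, and summing it gives
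$$\sum_j\big(g_{C'}(y_j)-g_{C'}(y_j')\big)^2\lesssim\eta^{4-p}F.$$
Apply (H) with $\beta=\delta/n^4$ to the vectors $\big(g_{C'}(y_j)-g_{C'}(y'_j)\big)_j$ for $C'\in\mathcal N$. Here $\ln(2|\mathcal N|/\beta)\lesssim k\eta^{-2}L$. With probability at least $1-\beta$, simultaneously for all $C$,
$$D(g_{C'})^2\lesssim k\eta^{-2}L\cdot\eta^{4-p}F\le\eta^2\,kq\,F\lesssim\eta^2F^2,$$
by the choice of $q$ and (3). $\blacksquare$

## 6. Proof of Theorem 1

Let $\ell=\lfloor\log_2n\rfloor+1$ and $\eta=\varepsilon/(4K\ell)$.

**Space.** Halve conserves total weight, so every weight is $2^h$ with $0\le h<\ell$. We claim that just after an interval is processed, it holds at most $(h+1)m$ points of weight $2^h$.

This is clear for a singleton interval. For a longer one, at most $m$ points of weight $2^h$ are left unpaired, by Lemma 1. For $h\ge1$, its two halves supply at most $2hm$ points of weight $2^{h-1}$, by induction, and at most $hm$ of these have their weight doubled. The claim follows.

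After time $t$, the set $\{1,\dots,t\}$ is a disjoint union of at most $\ell$ maximal dyadic intervals. Each is untouched since it was processed, so each holds at most $\ell^2m$ points. An update adds only one point. Hence the algorithm never stores more than $\ell^3m+1$ points, which is the stated bound.

**Accuracy.** There are at most $2n\ell\le n^3$ calls to Halve. Each uses fresh coins, so Lemma 3 applies conditionally on its input. With probability at least $1-\delta$, all calls succeed. Assume that they do.

Fix a window start $\tau$ and a center set $C$, and count only the cost of points with timestamp at least $\tau$. These points form a suffix of every weight class. So processing an interval changes the counted cost of its stored points by a factor in $[1-K\eta,1+K\eta]$. Costs add over the two halves of an interval, and singleton intervals are exact. By induction, just after an interval of length $2^j$ is processed, its counted cost is between $(1-K\eta)^j$ and $(1+K\eta)^j$ times the true value.

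Since $j<\ell$, both factors lie in $[1-\varepsilon,1+\varepsilon]$. Summing over the maximal dyadic intervals of $\{1,\dots,t\}$ proves the coreset property for all $t$, $\tau$ and $C$.

**Output.** Run the algorithm with $\varepsilon/5$ in place of $\varepsilon$, and return a $(1+\varepsilon/5)$-optimal center set for the coreset. Its cost on the window is at most $(1+\varepsilon/5)^2/(1-\varepsilon/5)\le1+\varepsilon$ times the optimum. As in [WZZ], this last step is an offline computation on the stored points. Exhaustive search over a fine refinement of the grid suffices, since the optimum is either $0$ or at least $2^{-z}$. Maintaining the coreset takes polynomial time. $\blacksquare$

## 7. Complements

The proof of Theorem 1 does not use this section.

### A better exponent for $z<2$

**Theorem 2.** *For every $z\ge1$, the same algorithm with $q=\lceil\eta^{-z-2}L^3\rceil$ has the guarantees of Theorem 1 and stores $k\,\varepsilon^{-z-2}\operatorname{polylog}\frac{nd\Delta}{\varepsilon\delta}$ points.*

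*Proof.* Only the bound $|D(g_C)|\lesssim\eta F$ in Lemma 3 needs a new argument. We use Lemma 2 at several accuracies. This is chaining, which was introduced to clustering coresets in [CLSS].

Let $J=\lceil\log_2(1/\eta)\rceil\lesssim L$. For $2\le i\le J$, let $g_i$ be the approximation of $g_C$ given by Lemma 2 with $\alpha=2^{-i}$ and $R=1/\eta$. Put $g_1=0$ and $h_i=g_i-g_{i-1}$.

We have $|h_i|\lesssim2^{-i}(g_C+1/n)$ and $g_C\le\eta^{-z}$. With (3), this gives
$$\sum_j\big(h_i(y_j)-h_i(y_j')\big)^2\le2\sum_{x\in Q}h_i(x)^2\lesssim4^{-i}\eta^{-z}F .$$
As $C$ varies, $h_i$ ranges over $\exp(O_z(k4^iL))$ functions. Apply (H) for each $i$ with $\beta=\delta/(Jn^4)$. With probability at least $1-\delta/n^4$, for all $i$ and $C$,
$$D(h_i)^2\lesssim kL\eta^{-z}F\le\eta^2kqF/L^2\lesssim(\eta F/L)^2 .$$
Summing the bounds on $|D(h_i)|$ gives $|D(g_J)|\lesssim\eta F$. The rounding step gives $|D(g_C-g_J)|\lesssim\eta F$ as before. $\blacksquare$

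Up to logarithmic factors, this matches the offline coreset lower bound $\Omega(k\varepsilon^{-z-2})$, which holds for $\varepsilon\gtrsim k^{-1/(z+2)}$ [HLW].

### General metrics

Suppose the points and centers come from a finite metric space $V$ whose nonzero distances lie in $[1,\Phi]$. Lemma 1 holds with $\Phi$ in place of $d\Delta$, because its proof uses only the triangle inequality and the range of distances. In Lemma 3, let $\mathcal N$ consist of all center sets, of which there are at most $|V|^k$, and take $C'=C$. Its last display then holds with $q=\lceil\eta^{2-p}\ln(n|V|/\delta)\rceil$ and with $k\ln(n|V|/\delta)$ in place of $k\eta^{-2}L$. So the same algorithm maintains sliding-window coresets with $k\,\varepsilon^{-\max(2,z)}\operatorname{polylog}(n|V|\Phi/\delta)$ points.

### The dependence on $d$

Take $k=1$, $z=2$, $\Delta=2$, $\varepsilon=1/2$ and $d=(10W)^W$. For $i\le W$, let $x_i$ differ from the all-ones point $\mathbf 1$ in exactly $(10W)^{W-i}$ coordinates. Follow these points by $W$ copies of $\mathbf 1$.

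A very distant center forces any coreset of a window of length $W$ to have total weight at most $3W/2$. The center $\mathbf 1$ then forces the coreset of the window starting at $x_i$, for $i\le W$, to contain $x_i$: without it, the coreset reports at most $0.15$ of the true cost. Hence all of $x_1,\dots,x_W$ must be kept at time $W$. A bound on the number of stored points that is polylogarithmic in $n\Delta$ must therefore depend on $d$.
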